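\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Interaction shortcuts for flat-top quantum droplets\\
with guaranteed fidelity and optimal time scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct interaction ramps that transfer a one-dimensional flat-top
quantum droplet between any two sets of mean-field (MF) and beyond-mean-field
(BMF) couplings, and we prove that they work in the full extended
Gross--Pitaevskii equation. The ramps are inverse engineered from the nonlinear
hydrodynamics of the droplet by prescribing the density at its center, which
cancels all phonon modes at once. For large norm $N$, the transfer takes a time
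$t_f\propto N$ and leaves an infidelity $O(1/N)$ and an excitation energy
$O(1/N^2)$. Either nonlinearity can be held exactly constant. A virial
inequality shows that the linear scaling of $t_f$ is optimal at bounded
interaction strength. If both nonlinearities are controlled, $t_f/N$ can be made
arbitrarily small with couplings of order $(N/t_f)^2$, which is again optimal.
For weak changes, the shortest shock-free shortcut lasts one sound-crossing
time. We also bound the effect of calibration errors.
\end{abstract}

\maketitle

\section{Introduction}

In a Bose--Bose mixture, quantum fluctuations can balance the mean-field (MF)
interaction and bind the atoms into a droplet \cite{Petrov,Cabrera,Semeghini}.
One-dimensional droplets are soliton-like at small norm and have a flat top at
large norm \cite{PA,AM}. A flat-top droplet is a compressible liquid that
carries sound and supports many collective modes \cite{Tylutki,Yuan}. A fast
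change of the MF or beyond-mean-field (BMF) coupling generally excites all of
the even ones.

Shortcuts to adiabaticity (STA) aim to avoid such excitations \cite{Review}.
Interaction shortcuts have been designed variationally for solitons
\cite{Li2016} and dipolar condensates \cite{Whitty}, and by scaling for trapped
Thomas--Fermi gases \cite{Keller}. Droplet formation has been optimized
numerically \cite{Mennemann}. The closest work is that of Li, Fogarty, Busch and
Ruschhaupt \cite{Source}. They inverse engineer the couplings of a
one-dimensional droplet from an ansatz with a width and a shape parameter, and
their simulations give fidelities above $0.99$ at norm $N=10$. Their method has
no error bound, and its design equations meet a fixed-coupling constraint only
approximately. They also observe that the required time grows quickly as the
target becomes flatter, which leaves open how fast a large droplet can be
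controlled.

In this work we answer that question in the flat-top limit. We replace the
ansatz by the complete nonlinear flow of the liquid, solve the control problem
for this flow exactly, and bound the difference from the extended
Gross--Pitaevskii equation. We obtain a fidelity $1-O(1/N)$ in a time
proportional to $N$, for arbitrary endpoints and in all three control settings
of Ref.~\cite{Source}, together with matching speed limits. The results are
analytical and hold for large $N$.

Several of our tools are known. Solving a hyperbolic system with space as the
evolution variable is a classical method of boundary control
\cite{Cirina,LiRao}, and motion planning from a central trajectory has been used
for water tanks \cite{PetitRouchon}. To first order our ramp is Smith's posicast
control \cite{Smith}. Shortcuts for all modes of a linear field are known for
cavities \cite{DelGrosso} and Luttinger liquids \cite{Dupays}. The error bound
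uses the relative energy method \cite{GLT}, and wall boundary layers in such
limits are studied in Refs.~\cite{Antonelli,Audiard}. Two features of droplets
need additional work. The control changes the wave speed as well as the boundary
condition, and the edges move freely against vacuum.

Section~\ref{sec:model} gives the model and the main result.
Section~\ref{sec:scheme} constructs the ramps, Sec.~\ref{sec:fid} proves the
fidelity bound, and Sec.~\ref{sec:speed} derives the speed limits.
Section~\ref{sec:ex} treats the three control settings, and Sec.~\ref{sec:concl}
concludes.

\section{Model}
\label{sec:model}

We use the dimensionless equation of Ref.~\cite{Source},
\begin{equation}
i\psi_t=-\tfrac12\psi_{xx}+\alpha(t)|\psi|^2\psi-\beta(t)|\psi|\psi,
\qquad \alpha=\frac{\delta g}{2}>0,\quad \beta=\frac{g^{3/2}}{\pi}>0,
\label{gpe}
\end{equation}
with $\int|\psi|^2dx=N$. Subscripts $t,x,m,s,y,d$ denote derivatives. The
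nonlinearity is $L^2$-subcritical and has a locally Lipschitz derivative, so
even $H^2$ data give global, even $H^2$ solutions by the standard theory
\cite{Cazenave}. With $\rho=|\psi|^2$ and $j={\rm Im}\,\psi^*\psi_x$, they obey
\begin{equation}
\rho_t+j_x=0,\qquad
j_t+\left(|\psi_x|^2+P(\rho)-\tfrac14\rho_{xx}\right)_x=0,\qquad
P(\rho)=\frac\alpha2\rho^2-\frac\beta3\rho^{3/2}.
\label{cons}
\end{equation}
The pressure $P$ vanishes at the density $n=1/\nu$, where
\begin{equation}
\nu=\left(\frac{3\alpha}{2\beta}\right)^2
=\left(\frac{3\pi\,\delta g}{4g^{3/2}}\right)^2
\label{nu}
\end{equation}
is the equilibrium length per unit norm. The energy is
\begin{equation}
E=\int\left[\tfrac12|\psi_x|^2
+\tfrac\alpha2\rho\,(\sqrt\rho-\sqrt n)^2\right]dx-\tfrac12\alpha nN .
\label{energy}
\end{equation}
Up to phase and translation, its minimizer at fixed norm is the droplet
\cite{PA,AM}
\begin{equation}
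\Psi(x)=\frac{\sqrt n\,(1-\xi^2)}
{1+\xi\cosh\big(\sqrt{\alpha n(1-\xi^2)}\,x\big)},
\label{drop}
\end{equation}
where $\xi\in(0,1)$ is fixed by $N$. As $N\to\infty$ it approaches a plateau of
density $n$ and length $N\nu$. This is the limit of large shape parameter
$q=(\pi/\sqrt2)N(\delta g/g)^{3/2}$ in Ref.~\cite{Source}.

We start from the droplet $\Psi_0$ with couplings $(g_0,\delta g_0)$ and aim at
the droplet $\Psi_f$ with couplings $(g_f,\delta g_f)$. The fidelity is
$\cF=|\langle\Psi_f,\psi\rangle|^2/N^2$. The residual energy is
$\Delta E=E(\psi)-E(\Psi_f)$, evaluated with the final couplings.

\begin{theorem}[Main result]
\label{main}
Fix any positive initial and final couplings. There are a number $T>0$ and
positive $C^3$ functions $g(s),\delta g(s)$ on $[0,T]$ that join them and do not
depend on $N$, with the following property. If $g(t/N)$ and $\delta g(t/N)$ are
applied until $t_f=NT$ and then held fixed, then
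\begin{equation}
1-\cF\le A/N,\qquad \Delta E\le A/N^2
\end{equation}
for all large $N$ and all $t\ge t_f$, with $A$ independent of $N$. If $g_0=g_f$,
then $g$ can be kept constant. If $\delta g_0=\delta g_f$, then $\delta g$ can be
kept constant. If both couplings may vary, $T$ can be arbitrarily small, with
$\alpha,\beta=O(T^{-2})$.
\end{theorem}

The theorem follows from Proposition~\ref{prop}, Theorem~\ref{thmfid} and the
rescaling in Sec.~\ref{sec:caseI}.

\section{Hydrodynamic inverse-engineering shortcut scheme}
\label{sec:scheme}

\subsection{General case}

Label fluid elements by $m=\int_0^x\rho\,dx'\in[-N/2,N/2]$. Let $\varrho(m,t)$
be the density and $u=j/\rho$ the velocity as functions of this label. Where the
density is positive, Eq.~\eqref{cons} becomes
\begin{equation}
(1/\varrho)_t=u_m,\qquad u_t=-p_m,\qquad
p=P(\varrho)-\tfrac14\varrho^2\varrho_{mm}.
\label{lag}
\end{equation}
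To design the ramps, we pass to $y=m/N$ and $s=t/N$, drop the last term in $p$,
and require zero pressure at the edges:
\begin{equation}
\hat v_s=\hat u_y,\qquad \hat u_s=-\Pi_y=C^2\hat v_y,\qquad
\hat v(\pm\tfrac12,s)=\nu(s).
\label{hydro}
\end{equation}
Here $\hat v=1/\hat\rho$, $\Pi=P(\hat\rho)$, and
\begin{equation}
C^2=\alpha\hat v^{-3}-\tfrac12\beta\hat v^{-5/2}
\end{equation}
is the squared sound speed in the label. At equilibrium $C^2=\alpha n^3/4>0$.
Section~\ref{sec:fid} justifies this reduction.

A \emph{regular flow} is a $C^3$ solution of Eq.~\eqref{hydro} on
$[-\frac12,\frac12]\times[0,T]$, with positive $C^3$ couplings, such that
$\hat v>0$ is even, $\hat u$ is odd, $C^2>0$, and $(\hat v,\hat u)=(\nu_0,0)$ at
$s=0$. It is a \emph{shortcut} if $(\hat v,\hat u)=(\nu_f,0)$ at $s=T$.

If $\nu_0=\nu_f$, any smooth ramp at fixed $\alpha/\beta$ is a shortcut, because
the liquid stays at rest. Otherwise, choose a smooth curve
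$(\alpha(\nu),\beta(\nu))$ through the initial and final couplings. It is
parametrized by Eq.~\eqref{nu} on a neighborhood of the interval between $\nu_0$
and $\nu_f$. On this curve $1/C^2$ is a smooth function $a(\hat v,\nu)$, which
is positive near $\hat v=\nu$.

The auxiliary function of our scheme is the value of $\hat v$ at the center.
Choose a smooth monotone $f(s)$, equal to $\nu_0$ for $s\le0$ and to $\nu_f$ for
$s\ge S$. We integrate from the center to the edge,
\begin{equation}
\hat u_y=\hat v_s,\qquad
\hat v_y=a\big(\hat v(y,s),\hat v(\tfrac12,s)\big)\,\hat u_s,\qquad
\hat v(0,s)=f(s),\quad \hat u(0,s)=0,
\label{side}
\end{equation}
for $0\le y\le\frac12$ and $s\in\mathbb R$, and read off the control as
$\nu(s)=\hat v(\frac12,s)$. The problem is nonlocal because the unknown edge
value enters the coefficient.

\begin{proposition}
\label{prop}
If $\eta=\|f'\|_{H^4(\mathbb R)}$ is below a threshold that depends only on the
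curve and the interval, then Eq.~\eqref{side} has a solution with
$\hat v-f=O(\eta)$. After a shift of time it defines a shortcut of duration
\begin{equation}
T=S+1/C_{\min},
\label{dur}
\end{equation}
where $C_{\min}$ is the smallest value of $C$ in the flow. This value is within
$O(\eta)$ of the smallest equilibrium sound speed between $\nu_0$ and $\nu_f$.
\end{proposition}

\begin{proof}
We use the usual scheme of boundedness in a high norm and contraction in a low
norm \cite{Majda}. All Sobolev norms are in $s$. Let $\mathcal X$ be the set of
functions $\tilde v$ with $\tilde v(0,\cdot)=f$ and
\[
\sup_y\big(\|\tilde v_s\|_{H^4}+\|\tilde v_y\|_{H^4}\big)\le A_0\eta .
\]
By weak compactness, $\mathcal X$ is complete in the metric
$\sup_y\|\cdot\|_{L^2}$. For $\tilde v\in\mathcal X$ we have
$\tilde v-f=O(A_0\eta)$. If $A_0\eta$ is small, the coefficient
$\tilde a=a(\tilde v(y,s),\tilde v(\frac12,s))$ therefore lies between fixed
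positive constants, and
$\|\tilde a_s\|_{H^4}+\|\tilde a_y\|_\infty=O(A_0\eta)$.

Let $(v,u)$ solve the linear system $u_y=v_s$, $v_y=\tilde a u_s$ with data
$(f,0)$ at $y=0$. For $1\le l\le5$, write $v^{(l)}=\partial_s^lv$ and
$u^{(l)}=\partial_s^lu$. Then
\[
\frac{d}{dy}\int\big[(v^{(l)})^2+\tilde a\,(u^{(l)})^2\big]ds
=\int\big[\tilde a_y(u^{(l)})^2-2\tilde a_su^{(l)}v^{(l)}
+2v^{(l)}[\partial_s^l,\tilde a]u_s\big]ds .
\]
The commutator term has $L^2$ norm $O(\|\tilde a_s\|_{H^4}\|u_s\|_{H^4})$.
Gr\"onwall's inequality and $v_y=\tilde au_s$ bound the $H^4$ norms of $v_s$,
$u_s$ and $v_y$ by a constant times $\eta$. The constant is independent of $A_0$
once $A_0\eta$ is small. Taking $A_0$ large and then $\eta$ small gives
$v\in\mathcal X$.

For two inputs $\tilde v_1,\tilde v_2$, the difference of the outputs solves the
linear system with zero data and source $(\tilde a_1-\tilde a_2)\partial_su_2$.
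The source has $L^2$ norm $O(\eta)\sup_y\|\tilde v_1-\tilde v_2\|_{L^2}$. The
same estimate with $l=0$ shows that $\tilde v\mapsto v$ is a contraction for
small $\eta$. Its fixed point solves Eq.~\eqref{side}.

By interpolation, $\hat v-f$ and $\hat u$ are continuous in $y$ with values in
$H^4$. The equations then make them $C^3$ in $(y,s)$. They also give
$\hat u=\hat v_y=\hat u_{yy}=\hat v_{yyy}=0$ at $y=0$, so the even extension of
$\hat v$ and the odd extension of $\hat u$ are $C^3$.

Finally, the characteristics satisfy $|ds/dy|\le1/C_{\min}$, and constants solve
the linear system. Hence $(\hat v,\hat u)=(\nu_0,0)$ for $s\le-1/(2C_{\min})$,
and $(\hat v,\hat u)=(\nu_f,0)$ for $s\ge S+1/(2C_{\min})$.
\end{proof}

The condition on $\eta$ does not restrict the size of $\Delta=\nu_f-\nu_0$. Take
$f(s)=\nu_0+\Delta\,f_*(s/S)$ with a fixed smooth step $f_*$. Then
\begin{equation}
\eta=O\big(|\Delta|\max(S^{-1/2},S^{-9/2})\big),
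\label{etabound}
\end{equation}
so a sufficiently large $S$ works for any endpoints.

\subsection{Incorporating constraints}

A constraint simply selects the curve. To keep $g$ or $\delta g$ fixed we take,
respectively,
\begin{equation}
\delta g(s)=\frac{4g^{3/2}}{3\pi}\sqrt{\nu(s)},\qquad\text{or}\qquad
g(s)=\left(\frac{3\pi\,\delta g}{4}\right)^{2/3}\nu(s)^{-1/3}.
\label{curves}
\end{equation}
Proposition~\ref{prop} applies to both curves. The constraint holds identically,
and no optimization is needed.

\section{Fidelity in the extended Gross--Pitaevskii equation}
\label{sec:fid}

In this section $\eps=1/N$, and $X\lesssim Y$ means $X\le AY$ with $A$
independent of $N$ and of the error $r$ introduced below. We write $X\asymp Y$
if this holds in both directions. The constants depend only on $T$, on $C^3$
bounds for the flow and the couplings, and on positive lower bounds for
$\alpha$, $\beta$, $\hat v$ and $C$.

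\begin{theorem}
\label{thmfid}
Given a regular flow, solve Eq.~\eqref{gpe} from $\Psi_0$ with the couplings
$(\alpha+r\alpha_1)(t/N)$ and $(\beta+r\beta_1)(t/N)$. Here $|r|\le1/N$, and
$\alpha_1,\beta_1$ have $C^1$ norm at most one. If the flow is a shortcut, then
at $t_f=NT$ and for large $N$,
\begin{equation}
\Delta E\lesssim N^{-2}+Nr^2,\qquad 1-\cF\lesssim N^{-1}+N^2r^2 .
\label{fid}
\end{equation}
These bounds persist if the nominal final couplings are held afterwards. If the
flow is not a shortcut and $r=0$, then $\limsup_{N\to\infty}\cF(t_f)<1$.
\end{theorem}

\subsection{Stationary droplets}

Even if $\psi$ has zeros, $\varrho$ is a well-defined element of
$H^1_0(-N/2,N/2)$, since $\varrho_m=\rho_x/\rho$ and
$\int\varrho_m^2dm=4\int|\psi|_x^2dx$. With $\|\cdot\|_2$ the norm of $L^2(dm)$,
\begin{equation}
E=\tfrac12\|u\|_2^2+\cE[\varrho],\qquad
\cE[\varrho]=\int\left(\tfrac18\varrho_m^2+\tfrac\alpha2\varrho
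-\tfrac23\beta\sqrt\varrho\right)dm .
\end{equation}
The functional $\cE$ is convex in $\varrho$, which is why we work in the label
$m$.

Let $d=N/2-|m|$ be the distance to the edge and $\vartheta=\min(d,1)$. For
$\zeta\in H^1_0$ define $\|\zeta\|^2=\int(\zeta_m^2+\zeta^2/\vartheta^2)\,dm$.
The Hardy and Sobolev inequalities give
\begin{equation}
\|\zeta\|^2\lesssim\int(\zeta_m^2+\zeta^2)\,dm,\qquad
|\zeta|\lesssim\sqrt\vartheta\,\|\zeta\| .
\label{hardy}
\end{equation}
For the reference profiles $R\asymp\vartheta$ used below and $\zeta=\varrho-R$,
integration by parts gives
\begin{gather}
\cE[\varrho]-\cE[R]=B+\int G\zeta\,dm,\qquad
G=\frac\alpha2-\frac{\beta}{3\sqrt R}-\frac{R_{mm}}4,\label{breg}\\
B=\int\left[\frac{\zeta_m^2}{8}
+\frac\beta3\,\frac{(\sqrt\varrho-\sqrt R)^2}{\sqrt R}\right]dm .\nonumber
\end{gather}
Since $(\sqrt\varrho-\sqrt R)^2=\zeta^2/(\sqrt\varrho+\sqrt R)^2$,
Eq.~\eqref{hardy} gives $B\lesssim\|\zeta\|^2$, and $B\gtrsim\|\zeta\|^2$ when
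$\|\zeta\|\le1$. Convexity of $B$ in $\zeta$ extends this to
\begin{equation}
\min(\|\zeta\|^2,\|\zeta\|)\lesssim B\lesssim\|\zeta\|^2 .
\label{Bbound}
\end{equation}

The edge profile is the solution of $k'(z)=2(1-\sqrt k)$ with $k(0)=0$, that is,
$z=-\ln(1-\sqrt k)-\sqrt k$. It satisfies $k\asymp\min(z,1)$ and
$k''=2(1-k^{-1/2})$. The functions $1-k$, $k'$, $zk'/k$ and $z(zk'/k)'$ are
bounded and decay exponentially. Put $\kappa=\sqrt{\alpha\nu}$. Then
$K=n\,k(\kappa d)$ makes $G$ vanish identically. We define
\begin{equation}
Q(m)=k\big(\kappa(N/2-m)\big)\,k\big(\kappa(N/2+m)\big).
\end{equation}

\begin{lemma}
\label{static}
Fix the couplings, and let $\eps^2\le h^2\le2\eps$ with $N$ large. An even state
of norm $N$ has energy $O(h^2)$ above the droplet $\Psi$ if and only if
$\|u\|_2+\|\varrho-nQ\|\lesssim h$. In that case its infidelity with $\Psi$ is
$O(Nh^2)$.
\end{lemma}

\begin{proof}
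Take $R=nQ$. It differs from $K$ by a factor exponentially close to one, so
$\|\vartheta G\|_2\lesssim\eps$ and $|\int G\zeta|\lesssim\eps\|\zeta\|$. The
profile $R$ is the density of a real state of norm $N$, with positions
$\int_0^mdm'/R$, so $E(\Psi)\le\cE[R]$. Equations~\eqref{breg} and
\eqref{Bbound} give $E(\Psi)\ge\cE[R]-O(\eps^2)$. Hence
\[
E(\psi)-E(\Psi)=\tfrac12\|u\|_2^2+B+O(\eps\|\zeta\|+\eps^2),
\]
and Eq.~\eqref{Bbound} proves the equivalence. In particular, the density
$\varrho_\Psi$ of the droplet obeys $\|\varrho_\Psi-nQ\|\lesssim\eps$.

On $d\ge1$, both densities are $\asymp1$, and they differ by $O(h)$ in $L^2$ and
uniformly. By Cauchy--Schwarz, the positions $X(m)=\int_0^mdm'/\varrho$ and
$X_\Psi(m)$ differ by $O(\sqrt Nh)$. The phase of $\psi$ varies by at most
$\int|u|\,dm/\varrho\lesssim\sqrt Nh$. Equation~\eqref{drop} shows that $\Psi$
and $\Psi_x$ are bounded uniformly in $N$. After removing a constant phase, we
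therefore have $|\psi-\Psi|\lesssim\sqrt Nh$ on the interval $|x|\le X(N/2-1)$,
whose length is $O(N)$. Outside this interval, $\psi$ has norm $2$ and $\Psi$
has norm $2+O(\sqrt Nh)=O(1)$. Thus
$\int|\psi-\Psi|^2dx\lesssim N^2h^2+1\lesssim N^2h^2$. The infidelity is at most
this quantity divided by $N$.
\end{proof}

\subsection{Comparison profile}

We now set $h^2=\eps^2+Nr^2$. The hydrodynamic fields and $\kappa$ are evaluated
at $(y,s)=(\eps m,\eps t)$ with the nominal couplings, while $\cE$, $B$ and $G$
contain the applied couplings. We compare the true density with $R=\hat\rho\,Q$.
Let $\omega=R_t/R$. The properties of $k$, and the vanishing of $\Pi$ at the
edges, give
\begin{equation}
R\asymp\vartheta,\quad |R_m|\lesssim1,\quad
|\omega|+\vartheta|\omega_m|\lesssim\eps,\quad
|\Pi|+\eps^{-1}|\Pi_t|\lesssim\eps d,\quad |\Pi_m|\lesssim\eps .
\label{basic}
\end{equation}

The far tails of $\psi$ need not follow this profile, so we cut them off at a
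small, slowly growing mass
\begin{equation}
m_*(t)=A_1h^2e^{\Lambda\eps t}.
\end{equation}
Let $\chi$ be a smooth function of $d/m_*$, equal to $0$ for $d\le m_*$ and to
$1$ for $d\ge2m_*$. Let $\mathbf 1_*$ be the indicator of $d\le2m_*$. The
constants $A_1$ and $\Lambda$ are chosen at the end. We then take $N$ so large
that $2m_*$, $\Lambda\eps$ and $\Lambda\sqrt{m_*}$ are at most one. Until that
choice is made, no implicit constant depends on $A_1$ or $\Lambda$.

Define the comparison velocity and two defects by
\begin{equation}
U=\int_0^m\chi\,(1/R)_t\,dm',\qquad
\Gamma=G-\frac{\chi\Pi}{R^2},\qquad
\mathcal R=U_t+(\chi\Pi)_m .
\end{equation}
We claim that
\begin{equation}
\|\vartheta\Gamma\|_2+\eps^{-1}\|\vartheta\Gamma_t\|_2\lesssim h,\qquad
\|U-\hat u\|_2\lesssim\eps,\qquad
\|\mathcal R\|_2\lesssim\eps(\eps+\sqrt{m_*}).
\label{defects}
\end{equation}

For the first bound, put $\theta=\nu\hat\rho=1+O(\eps d)$. Up to exponentially
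small terms, $R=\theta K$. For $r=0$, substitution gives
\begin{equation}
G-\frac{\Pi}{R^2}=\frac{\Pi}{\hat\rho^2}(1-k^{-2})
-\frac\alpha2(\theta^{-1/2}-\theta)(k^{-1/2}-1)
-\frac12\theta_dK_d-\frac14\theta_{dd}K,
\end{equation}
with $k=k(\kappa d)$. The right side and its $s$ derivative are
$O(\eps e^{-\gamma d}/\vartheta+\eps^2)$ for some $\gamma>0$. After
multiplication by $\vartheta$, their $L^2$ norms are $O(\eps)$. The cutoff adds
$(1-\chi)\Pi/R^2=O(\eps\mathbf 1_*/\vartheta)$, whose $s$ derivative contributes
$O((1+\Lambda)\eps\sqrt{m_*})=O(\eps)$ to the norm. The calibration error adds
$r(\alpha_1/2-\beta_1/(3\sqrt R))$, which contributes $O(|r|\sqrt N)$.

For the other two bounds, $1/R-\hat v$ and its first two $s$ derivatives are
$O(e^{-\gamma d}/\vartheta)$. Since $\hat u=\int_0^m\eps\hat v_s\,dm'$,
integration gives
\[
|U-\hat u|\lesssim\eps\,e^{-\gamma d}(1+|\ln\vartheta|),\qquad
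|U_t-\eps\hat u_s|\lesssim\eps^2e^{-\gamma d}(1+|\ln\vartheta|)
+\Lambda\eps^2\mathbf 1_* .
\]
In addition, $\eps\hat u_s+\Pi_m=0$ and
$|(\chi\Pi)_m-\Pi_m|\lesssim\eps\mathbf 1_*$. This proves Eq.~\eqref{defects}.

\subsection{Relative energy}

Let $\zeta=\varrho-R$. We work on the longest time interval on which
\begin{equation}
|\zeta|\le c_0\max(\vartheta,m_*),
\label{boot}
\end{equation}
where $c_0$ is a small constant. It ensures that $|\zeta|\le R/2$ on the support
of $\chi$, so $\psi$ has no zeros there. The relative energy is
\begin{equation}
H=\tfrac12\|u-U\|_2^2+\mathcal V,\qquad
\mathcal V=\cE[\varrho]-\cE[R]
+\int\chi\Pi\left(\frac1\varrho-\frac1R\right)dm .
\end{equation}
Equation~\eqref{breg} and the identity
$1/\varrho-1/R=-\zeta/R^2+\zeta^2/(R^2\varrho)$ give
\begin{equation}
\mathcal V=B+Z+\int\Gamma\zeta\,dm,\qquad
Z=\int\frac{\chi\Pi\,\zeta^2}{R^2\varrho}\,dm .
\label{split}
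\end{equation}

\emph{Lower bound.} On $d\le\sqrt N$, the integrand of $Z$ is
$O(\sqrt\eps\,\zeta^2/\vartheta^2)$, and the gradient-free part of $B$ has
integrand $\gtrsim\zeta^2$. On $d\ge\sqrt N$, the sum of these two integrands is
\[
\zeta^2\left[\frac{\beta}{12\hat\rho^{3/2}}+\frac{\Pi}{\hat\rho^3}
+O(c_0)+o(1)\right]
=\zeta^2\left[\frac{C^2}{2\hat\rho^4}+O(c_0)+o(1)\right].
\]
For small $c_0$ and large $N$, Eq.~\eqref{hardy} yields
$B+Z\gtrsim\|\zeta\|^2$. Since $|\int\Gamma\zeta|\lesssim h\|\zeta\|$, there is
a constant $A_2$ for which
\begin{equation}
Y:=H+A_2h^2\gtrsim\|u-U\|_2^2+\|\zeta\|^2+h^2 .
\label{coer}
\end{equation}

\emph{Time derivative.} The energy balance and Eq.~\eqref{cons} give
\begin{gather*}
\frac{dE}{dt}=(\partial_t\cE)[\varrho],\qquad
\frac{d}{dt}\int uU\,dm=\int(uU_t+pU_m)\,dm,\\
\frac{d}{dt}\int\frac{\chi\Pi}{\varrho}\,dm
=\int\left[\frac{(\chi\Pi)_t}{\varrho}-(\chi\Pi)_mu\right]dm .
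\end{gather*}
To obtain the last two identities, write the integrals as
$\int jU(m(x,t),t)\,dx$ and $\int(\chi\Pi)(m(x,t),t)\,dx$, and use $m_t=-j$ and
$m_x=\rho$. Zeros of $\psi$ cause no difficulty, because $U_m$ and $\chi\Pi$ are
supported where $\varrho>0$. Now use $p=\varrho^2\,\delta\cE/\delta\varrho$ and
$\int(\chi\Pi)_mU=-\int\chi\Pi\,U_m$. The three identities combine to
\begin{equation}
\frac{dH}{dt}=\cD\mathcal V-\int(u-U)\mathcal R\,dm .
\label{dH}
\end{equation}
Here $\cD$ is the time derivative with $\varrho_t$ replaced by
$\cD\varrho=-\varrho^2U_m=\chi\omega\varrho^2/R$.

We estimate $\cD\mathcal V$ term by term. First,
\[
\cD\zeta=\omega\big[\chi\,(2\zeta+\zeta^2/R)-(1-\chi)R\big].
\]
Using Eq.~\eqref{basic}, $|\chi_m|\lesssim1/\vartheta$ and $|\zeta|\le R/2$ on
the support of $\chi$, we find
\begin{equation}
\|\cD\zeta\|\lesssim\eps(\|\zeta\|+\sqrt{m_*}).
\label{Dz}
\end{equation}
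This controls the gradient part of $\cD B$. For the other part, let
$z=\sqrt\varrho-\sqrt R$, so that $|z|\le|\zeta|/\sqrt R$ and
\[
\cD z=\frac\omega2\left[\chi\,\frac{\varrho^{3/2}-R^{3/2}}{R}
-(1-\chi)\sqrt R\right].
\]
It follows that
$|\cD(\beta z^2/\sqrt R)|\lesssim
\eps(\zeta^2/R^{3/2}+\mathbf 1_*|\zeta|/\sqrt R)$, and hence
\[
|\cD B|\lesssim\eps(\|\zeta\|^2+m_*).
\]
Next, $|\chi\Pi|\lesssim\vartheta$, $|(\chi\Pi)_t|\lesssim\eps\vartheta$ and
$|\cD\varrho|\lesssim\eps\varrho$. Together with Eqs.~\eqref{defects} and
\eqref{Dz}, these give
\[
|\cD Z|\lesssim\eps\|\zeta\|^2+\|\zeta\|\,\|\cD\zeta\|,\qquad
\Big|\cD\!\int\Gamma\zeta\,dm\Big|\lesssim\eps h\|\zeta\|+h\|\cD\zeta\| .
\]
The last term of Eq.~\eqref{dH} is $O(\eps\|u-U\|_2(\eps+\sqrt{m_*}))$. By
Eq.~\eqref{coer}, we conclude that
\begin{equation}
\frac{dY}{dt}\le A_3\,\eps\,(Y+m_*),
\label{gron}
\end{equation}
where $A_3$ is independent of $A_1$ and $\Lambda$.

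\emph{Closing the estimate.} At $t=0$ we have $u=\hat u=\Pi=0$, and
Lemma~\ref{static} gives $\|\zeta\|\lesssim\eps$. Hence $Y(0)\le A_4h^2$, and
Eq.~\eqref{boot} holds strictly if $A_1$ is large. For $\Lambda>A_3$,
integrating Eq.~\eqref{gron} gives
\[
Y(t)\le\left(\frac{A_4}{A_1}+\frac{A_3}{\Lambda-A_3}\right)m_*(t).
\]
Equations~\eqref{hardy} and \eqref{coer} give $|\zeta|\lesssim\sqrt{\vartheta Y}$,
and $\sqrt{\vartheta m_*}\le\max(\vartheta,m_*)$. Choosing $A_1$ and $\Lambda$
large therefore improves Eq.~\eqref{boot} by a factor of two. Since $\varrho$ is
continuous in $(m,t)$, Eq.~\eqref{boot} holds on all of $[0,NT]$. With $A_1$ and
$\Lambda$ now fixed, we have proved
\begin{equation}
\|u-\hat u\|_2^2+\|\varrho-\hat\rho\,Q\|^2\lesssim h^2,\qquad 0\le t\le NT .
\label{stab}
\end{equation}

\subsection{Final fidelity}

For a shortcut, $\hat u=0$ and $\hat\rho=n_f$ at $s=T$. Equation~\eqref{stab} and
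Lemma~\ref{static} give Eq.~\eqref{fid}. Once the couplings are held fixed,
$\Delta E$ is conserved, so the lemma applies at all later times.

For the converse, suppose that $\cF(t_f)\to1$ along a sequence of $N$. After
removing a phase, $\int|\psi-\Psi_f|^2dx=o(N)$, and thus
$\int|\rho-\Psi_f^2|\,dx=o(N)$. The densities are bounded by Eq.~\eqref{stab}, so
\[
\int|\varrho-n_f|\,dm=\int\rho\,|\rho-n_f|\,dx
=\int\Psi_f^2\,|\Psi_f^2-n_f|\,dx+o(N)=o(N).
\]
Equation~\eqref{stab} then forces $\hat\rho(\cdot,T)=n_f$. Now let
$\phi(x)=\phi_0(n_fx/N)$, with $\phi_0$ smooth and supported in
$(-\frac12,\frac12)$. By Eq.~\eqref{stab},
$\int\phi j\,dx=N\int\phi_0\hat u(y,T)\,dy+o(N)$. On the other hand,
\[
\int\phi j\,dx={\rm Im}\int\phi\,(\psi-\Psi_f)^*\psi_x\,dx
-{\rm Im}\int(\phi\Psi_f)_x\psi\,dx=o(N),
\]
because $\int|\psi_x|^2dx=O(N)$ and $\int(\phi\Psi_f)_x^2dx=O(1)$. Hence
$\hat u(\cdot,T)=0$, and the flow is a shortcut. This completes the proof of
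Theorem~\ref{thmfid}. \hfill$\square$

\section{Speed limits}
\label{sec:speed}

\subsection{Arbitrary protocols}

The first limit follows from the virial identity \cite{Glassey}. It needs no
smoothness of the ramp and no hydrodynamic description.

\begin{theorem}
\label{virial}
Let $\alpha(t),\beta(t)$ be positive, bounded and measurable, with
$\beta^2/\alpha\le b$. They may depend on $N$, but $b$ is fixed.

(a) For every $N$, a protocol that starts from a droplet of rms width $\sigma_0$
and ends with width $\sigma_f$ and $\dot\sigma=0$ obeys
$t_f^2\ge18\,|\sigma_f^2-\sigma_0^2|/b$.

(b) If $\cF\to1$ and $\Delta E=o(N)$ at $t_f$ as $N\to\infty$, then
\begin{equation}
\liminf_{N\to\infty}\frac{t_f}{N}\ge\sqrt{\frac{3\,|\nu_f^2-\nu_0^2|}{2b}} .
\label{limit}
\end{equation}
\end{theorem}

\begin{proof}
Minimizing over $\sqrt\rho$ gives $P(\rho)\ge-b\rho/18$. For a smooth convex
weight $W(x)$, Eq.~\eqref{cons} gives
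\begin{equation}
\frac{d^2}{dt^2}\int W\rho\,dx
=\int\left[W''(|\psi_x|^2+P)-\tfrac14W''''\rho\right]dx
\ge-N\left(\frac b{18}\max W''+\frac14\max|W''''|\right).
\label{vir}
\end{equation}
For $W=x^2/2$ this reads $(\sigma^2)_{tt}\ge-b/9$. Integrating from each end
gives $-bt/9\le(\sigma^2)_t\le b(t_f-t)/9$. A second integration proves (a).

For (b), we may assume that $t_f/N\to T<\infty$. Take $W=N^2w(x/N)$, where $w$ is
even and convex and $w''$ has compact support. Let $J_w=N^{-3}\int W\rho\,dx$.
Initially $dJ_w/ds=0$. Equation~\eqref{energy} and $\Delta E=o(N)$ imply
$\int|\psi_x|^2dx=o(N)$ at $t_f$, so that $dJ_w/ds=N^{-1}\int w'j\,dx=o(1)$
there. Integrating Eq.~\eqref{vir} as before gives
\[
|J_w(t_f)-J_w(0)|\le\tfrac1{36}\,bT^2\max w''+o(1).
\]
Fix an interval that contains $[-\nu_0/2,\nu_0/2]$ and $[-\nu_f/2,\nu_f/2]$ in
its interior. Choose $w_1(z)=z^2/2$ there, with $0\le w_1''\le1$ everywhere.
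Choose $w_2=0$ there, with $0\le w_2''\le c_1$ everywhere and the same slope at
infinity as $w_1$. This is possible for every $c_1>0$. The difference $w_1-w_2$
is bounded, so $\cF\to1$ implies $J_{w_1-w_2}(t_f)\to\nu_f^2/24$. Likewise
$J_{w_1-w_2}(0)\to\nu_0^2/24$. Therefore
$|\nu_f^2-\nu_0^2|/24\le bT^2(1+c_1)/36$, and we let $c_1\to0$.
\end{proof}

The ramps of Theorem~\ref{main} satisfy the hypotheses of (b). Their scaling
$t_f\propto N$ is therefore optimal whenever $\nu_f\ne\nu_0$.

\subsection{Sound-crossing time}

For regular flows we can also find the sharp constant when the change is weak.
Let $C_0$ be the initial equilibrium sound speed. Sound crosses the initial
droplet in the time $N/C_0$. For general couplings, this crossing time is
\begin{equation}
t_{\rm cr}=\frac{2N}{\sqrt\alpha\,n^{3/2}}
=\frac{27\sqrt2\,\pi^3}{32}\,\frac{N\,\delta g^{5/2}}{g^{9/2}} .
\label{ts}
\end{equation}

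\begin{theorem}
\label{horizon}
Consider a shortcut with $\nu_f\ne\nu_0$. Let $\bar C_0^2$ and $\bar C_f^2$ be
the maxima of $C^2$ over the applied couplings, at $\hat v=\nu_0$ and at
$\hat v=\nu_f$, respectively. Then
\begin{equation}
T\ge\frac1{2\bar C_0}+\frac1{2\bar C_f}.
\label{hor}
\end{equation}
Along a fixed curve, consider families of shortcuts whose couplings converge
uniformly to the initial ones as $\Delta\to0$. Every such family has
$\liminf T\ge1/C_0$, and some family has $T\to1/C_0$.
\end{theorem}

\begin{proof}
Follow the two inward characteristics $dy/ds=\mp C$ that leave the edges at
$s=0$. Between them consider the density
$e=\frac12[C^2(\hat v-\nu_0)^2+\hat u^2]$. By Eq.~\eqref{hydro},
\[
e_s=\big[C^2(\hat v-\nu_0)\hat u\big]_y+O(e),
\]
and the bracket is at most $Ce$ in modulus. The boundary terms therefore have a
favorable sign, and Gr\"onwall's inequality gives $e=0$ in this region. Thus
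$\hat v=\nu_0$ along both characteristics, their speed is at most $\bar C_0$,
and $\hat v(0,s)=\nu_0$ for $s\le1/(2\bar C_0)$. The same argument backward in
time gives $\hat v(0,s)=\nu_f$ for $s\ge T-1/(2\bar C_f)$. These two intervals
cannot overlap, which proves Eq.~\eqref{hor} and the lower limit.

For the upper limit, take $S=|\Delta|^{1/5}$ in Proposition~\ref{prop}.
Equation~\eqref{etabound} gives $\eta=O(|\Delta|^{1/10})$. The couplings then
converge uniformly to the initial ones, and Eq.~\eqref{dur} gives $T\to1/C_0$.
\end{proof}

By the converse part of Theorem~\ref{thmfid}, a ramp that produces a regular flow
but violates Eq.~\eqref{hor} cannot reach $\cF\to1$. Ramps that form shocks are
covered only by Theorem~\ref{virial}.

\section{Example Cases}
\label{sec:ex}

\subsection{Case I: Both couplings controlled}
\label{sec:caseI}

With two controls the liquid can be stiffened without changing its equilibrium
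density. If $(\hat v,\hat u)$ is a shortcut of duration $T_0$, then
\[
\big(\hat v(y,\lambda s),\ \lambda\hat u(y,\lambda s)\big)
\]
is a shortcut of duration $T_0/\lambda$ for the couplings
$\lambda^2\alpha(\lambda s)$ and $\lambda^2\beta(\lambda s)$. Given $T>0$, take
$\lambda=3T_0/T$ and use three stages of duration $T/3$:
\begin{enumerate}
\item Multiply $\alpha$ and $\beta$ smoothly by $\lambda^2$, at fixed ratio.
\item Run the rescaled shortcut.
\item Divide $\alpha$ and $\beta$ smoothly by $\lambda^2$, at fixed ratio.
\end{enumerate}
The hydrodynamic flow is at rest in the first and third stages. If the couplings
are constant near the junctions, the whole process is a shortcut. This proves
the last statement of Theorem~\ref{main}. The protocol has
$\max\beta^2/\alpha=O(T^{-2})$, and Eq.~\eqref{limit} shows that this order
cannot be reduced when $\nu_f\ne\nu_0$.

\subsection{Cases II and III: One coupling fixed}

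For fixed $g$ or fixed $\delta g$, the ramp is Eq.~\eqref{curves}, with $\nu(s)$
computed by the convergent iteration in Proposition~\ref{prop}. For weak changes
the leading term is explicit.

Fix $S$, so that $\eta=O(|\Delta|)$. Replacing $a$ by $C_0^{-2}$ in
Eq.~\eqref{side} neglects the source $(a-C_0^{-2})\hat u_s$, which is
$O(\Delta^2)$ in $H^2$. The energy estimate and d'Alembert's formula give
\begin{equation}
\nu(s)=\frac12\left[f\Big(s+\frac1{2C_0}\Big)
+f\Big(s-\frac1{2C_0}\Big)\right]+O(\Delta^2),
\label{two}
\end{equation}
with the error measured in $C^1$. The ramp thus consists of two equal halves,
separated by the crossing time.

This form has a simple interpretation in linear theory. The even modes have
frequencies $\Omega_l=(2l+1)\pi C_0$ in the time $s$, and their final amplitudes
are proportional to $\int\nu'(s)e^{i\Omega_ls}ds$. Splitting the ramp multiplies
this integral by $\cos[\Omega_l/(2C_0)]$, which vanishes for every $l$.

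\subsection{Sensitivity of fidelity}

Equation~\eqref{fid} covers constant relative calibration errors as well as
smooth drifts. Errors of size $r=o(1/N)$ preserve $\cF\to1$, and errors of size
$O(N^{-3/2})$ preserve the rate $1/N$.

The same bound applies to the explicit two-step ramp. Dropping the remainder in
Eq.~\eqref{two} is an error of size $r=O(\Delta^2)$, and the constants in
Theorem~\ref{thmfid} are uniform for small $\Delta$. That ramp therefore
satisfies
\begin{equation}
1-\cF\lesssim N^{-1}+N^2\Delta^4 .
\end{equation}

\subsection{Experimental relevance}

The protocols use only the two couplings considered in Ref.~\cite{Source}, and
both remain positive. No trap or shaped potential is needed. In practice, the
speedup in Case I is limited by the range of couplings for which
Eq.~\eqref{gpe} describes the mixture.

It is instructive to evaluate Eq.~\eqref{ts} for the wider endpoint droplet in
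each example of Ref.~\cite{Source}. With $N=10$ and
$(g,\delta g)=(3,2.4)$, $(5,3)$ and $(3,2)$, it gives $t_{\rm cr}\approx23.5$,
$4.1$ and $14.9$. The times reported there for $\cF>0.99$ are about $28$, $7$
and $20$. This suggests that sound crossing already sets the time scale at
moderate norm. The comparison is only indicative, because those changes are not
weak and those droplets are not asymptotically large.

\section{Conclusion}
\label{sec:concl}

We have shown that interaction ramps alone connect any two large one-dimensional
droplets with infidelity $O(1/N)$ and residual energy $O(1/N^2)$, in a time
proportional to $N$. The bounds hold in the full extended Gross--Pitaevskii
equation, persist after the ramp, and allow either nonlinearity to be exactly
fixed. The scaling of the time with $N$ is optimal, as is the scaling of the
couplings with the speedup. For weak changes and regular flows, the minimal
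duration is the sound-crossing time.

The fidelity bounds are asymptotic and we have not computed their constants, so
they do not certify a particular protocol at $N=10$. The exact minimal time for
large changes also remains open. It would be interesting to extend the
construction to asymmetric mixtures, where a spin sound wave must be canceled as
well.

\end{document}
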